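\documentclass[a4paper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\bf A CLASSIFICATION OF CAUSAL TORSION-GRAVITY WITH ELECTRODYNAMICS FOR DIRAC MATTER FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the interactions of mass dimension at most four among the dynamical vector parts of torsion, the photon and a Dirac field that preserve the number of degrees of freedom and causality at every field strength. Neither parity nor complete antisymmetry of torsion is needed. The surviving theories have a causal nonlinear Cauchy problem on every globally hyperbolic spacetime. We also show that the tensor part of torsion has no non-negative kinetic term, and that its ghost-free massive spin-2 modes always suffer a time advance in some gravitational wave.
\end{abstract}
\maketitle

\section*{INTRODUCTION}
This paper concerns gravity with propagating torsion, coupled to electrodynamics and to Dirac matter. We ask which Lagrangians keep the right number of degrees of freedom and transmit no signal faster than light, however strong the fields become.

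Torsion consists of a trace vector $V$, an axial vector $W$ and a tensor $T$. Fabbri \cite{F} argued that consistency leaves only $W$, which propagates as a Proca field with parity-even couplings. He removed $V$ and $T$ by combining continuity of the torsionless limit \cite{FM} with a rule against tuning coefficients, and then applied the Velo-Zwanziger test \cite{VZ} to $W$ alone. Fabbri and Tecchiolli \cite{FT} restored $V$ as a second Proca field and allowed dimension-five spinor couplings, but assumed parity, flat space and no interactions among the bosons. They discarded $T$ by examining its divergences, an argument that does not address the known ghost-free spin-2 modes \cite{SvN,NRR}. Studies of quadratic Poincar\'e gauge theory favour spin-0 torsion \cite{YN,BM}, while cubic invariants can cancel the known instabilities of the two vectors \cite{BG}.

A second line of work concerns vector fields as such. Self-interacting Proca fields generally lose hyperbolicity at finite amplitude \cite{CR,RU}, and several of them together need extra relations to keep their constraints \cite{DGS,E}. Massive Yang-Mills theory has field-independent characteristics \cite{BS}, and causality restrictions on interacting vector mesons go back to Velo and Ferretti \cite{V}. We claim no priority for the part of our family that involves only massive spin-1 fields in flat space, which may overlap with those early papers.

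Here we obtain a necessary and sufficient condition that covers spin-1 and spin-0 torsion together, with all couplings to the photon and to curvature and with no symmetry imposed. If the spin-1 fields are written as one-forms and the spin-0 fields as three-forms, the surviving self-interactions are built from exterior products alone. For these theories we solve the local nonlinear Cauchy problem, spinors included. Finally we exclude spin-2 torsion for every choice of its non-minimal couplings. To our knowledge the joint classification and the spin-2 exclusion are new.

\section*{FOUNDATIONS}
The signature is $(+,-,-,-)$, $\nabla$ is the Levi-Civita derivative, and $\simeq$ denotes equality up to a total derivative. Repeated spatial indices $l,m,n$ are summed with a plus sign. The tensor $T_{\rho\mu\nu}$ is antisymmetric in $\mu\nu$, traceless, and has no completely antisymmetric part.

We allow every covariant, gauge-invariant polynomial Lagrangian of mass dimension at most four, torsion being neutral and of dimension one. As in the propagation analysis of \cite{F}, the metric is prescribed. The purely metric terms $\mathcal L_g$ are therefore arbitrary.

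\subsection{Background Geometry}
Take the flat quadratic Lagrangian of torsion and photon, for perturbations depending on time only. We call the vacuum \emph{regular} if a constant linear change of variables turns it into a sum of oscillators $\frac12(\dot y^2-m^2y^2)$ with $m>0$, algebraic terms $\pm\frac12z^2$, and the photon terms $\frac12\dot A_m\dot A_m$. There are then no ghosts, tachyons or massless torsion, and the propagator is bounded at large frequency, as for a Proca field. We assume regularity until the subsection on spin-2 torsion.

\subsubsection{The tensor part}
In a regular vacuum the kinetic form $K(k)$, which is quadratic in the wave covector $k$, is non-negative for timelike $k$. By continuity it is non-negative for null $k$.

The tensor $T$ is equivalent to a spinor $t_{ABCA'}$ in the representation $(\frac32,\frac12)$. Its block of $K$ is a Hermitian form in $t$ plus the real part of a complex bilinear form. Averaging over $t\to e^{i\theta}t$ shows that the Hermitian part is non-negative by itself.

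The product of $(\frac32,\frac12)$ with its conjugate contains $(1,1)$ once and no scalar, so this part is a multiple of a single invariant. For $k^{AA'}=o^A\bar o^{A'}$ the invariant is the Minkowski product $w\cdot\bar w$, where $w_{CA'}=t_{ABCA'}o^Ao^B$ is an arbitrary complex vector. This is indefinite, so the Hermitian part vanishes. The remainder changes sign under $t\to it$ and vanishes too. Finally, a non-negative form with a zero diagonal block has no mixing with that block.

Thus \emph{in a regular vacuum $T$ has no kinetic term and no kinetic mixing}. We set $T=0$. This may be read as a constraint, as in \cite{F}. It also solves the equation of $T$ identically whenever the Lagrangian has no term linear in $T$.

\subsubsection{The vector parts and the gauge field}
Collect the retained vectors into a field $v_\mu$ with values in an $N$-dimensional space $E$. For torsion $v=(V,W)$ or $v=W$, but we keep $N$ arbitrary. Shifting $A_\mu$ by a linear function of $v_\mu$ removes the terms $F^{\mu\nu}\nabla_\mu v_\nu$ and preserves our class of Lagrangians. The homogeneous quadratic Lagrangian of $v$ is then
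\begin{equation}
\tfrac12Z(\dot v_m,\dot v_m)-\tfrac12M(v_m,v_m)+\tfrac12Y(\dot v_0,\dot v_0)+\tfrac12M(v_0,v_0).
\end{equation}

By regularity, the spin-1 oscillators span a subspace of dimension $N_1=\mathrm{rank}\,Z$ on which $M>0$, with $M$-orthogonal complement $\ker Z$. The spin-0 oscillators span a subspace of dimension $N_0=\mathrm{rank}\,Y$ on which $M<0$, with complement $\ker Y$. Hence $N_1+N_0\le N$.

We assume that no retained vector is auxiliary, that is, $\ker Z\cap\ker Y=0$. Then $N_1+N_0=N$ and $M$ has signature $(N_1,N_0)$. It follows that
\begin{equation}
E=E_1\oplus E_0,\qquad M>0\ \text{on}\ E_1=\ker Y,\qquad M<0\ \text{on}\ E_0=\ker Z .
\end{equation}
Write $v=a+b$ accordingly. Put $\alpha=(A,a)$, with values in $\hat E_1=\mathbb R\oplus E_1$, and $\hat v=(A,v)$, with values in $\hat E=\mathbb R\oplus E$. The kinetic terms define positive products $\langle\,,\rangle$ on $\hat E_1$ and $E_0$.

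Let $\odot$ be the symmetrized tensor product, with $s^2=s\odot s$, and let $X=v_\mu\odot v^\mu$. Up to total derivatives the general Lagrangian is
\begin{align}
\mathcal L={}&\mathcal L_g-\tfrac14|d\alpha|^2+\tfrac12|\nabla\!\cdot\!b|^2+\tfrac12M(v^\mu,v_\mu)
+\tfrac12R^{\mu\nu}\xi(v_\mu,v_\nu)+\tfrac12R\,\zeta(v^\mu,v_\mu)+\rho(v^\mu)\nabla_\mu R\nonumber\\
&+C(v^\mu,v^\nu,\nabla_\mu\hat v_\nu)+\varepsilon^{\mu\nu\rho\sigma}\tilde C(v_\mu,v_\nu,\nabla_\rho\hat v_\sigma)
+\tfrac12B(X,X)+\varepsilon^{\mu\nu\rho\sigma}\Omega(v_\mu,v_\nu,v_\rho,v_\sigma)+\mathcal L_\psi ,\label{gen}
\end{align}
where $|d\alpha|^2=\langle(d\alpha)_{\mu\nu},(d\alpha)^{\mu\nu}\rangle$.

All coefficients are constant multilinear forms. The forms $\xi,\zeta,B$ are symmetric, $\Omega$ is alternating, and $\tilde C$ is antisymmetric in its first two arguments. By gauge invariance, so is $C$ when its last argument is the photon. Every coefficient is taken to vanish when the photon is inserted anywhere other than the last argument of $C$ or $\tilde C$.

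\subsection{Material Content}
At this dimension the Dirac field does not couple to $T$. Its general Lagrangian is
\begin{equation}
\mathcal L_\psi=i\bar\psi\gamma^\mu\nabla_\mu\psi+\bar\psi\gamma^\mu[f_1(v_\mu)+f_2(v_\mu)\gamma_5]\psi-\bar\psi(m+im'\gamma_5)\psi ,
\end{equation}
where $\nabla$ includes the electric charge and $f_1,f_2$ are linear forms on $E$. We treat $\psi$ as a classical field. By the Dirac equation, the divergences of its vector and axial currents contain no derivatives.

\section*{CONSEQUENCES}
\subsection{Consistent Propagation}
We test (\ref{gen}) on two kinds of background, both with $F=\psi=0$:
\begin{enumerate}
\item[(I)] flat spacetime with any constant $v$;
\item[(II)] any metric with $v=0$.
\end{enumerate}
They may be sustained by external currents, which do not enter the linearized equations.

Add the gauge-fixing term $-\frac12(\nabla\!\cdot\!A)^2$, and let $\mathcal P(k)$ be the matrix of the linearized bosonic equations, with $\nabla\to ik$. Let $\Delta(k)$ be the highest homogeneous part of $\det\mathcal P(k)$. We call the Lagrangian \emph{consistent} if, on all these backgrounds:
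\begin{enumerate}
\item[(i)] $\Delta$ has the same degree as in the vacuum;
\item[(ii)] for every timelike $n$, $\Delta(n)\ne0$ and the roots $\omega$ of $\Delta(k+\omega n)$ are real for real $k$.
\end{enumerate}

These are the requirements of \cite{VZ} on the number of degrees of freedom and on causal hyperbolic propagation. In case (I) the coefficients are constant, and (ii) is necessary for a retarded Green function supported in the light cone \cite{G}. In case (II), $\Delta=0$ is the usual condition for a jump of $\nabla v$ compatible with the equations and their constraints.

\subsubsection{The characteristic determinant}
Fix a unit timelike $n$, go to its rest frame and let the perturbations depend on time only. Then $\delta A_0$ decouples. The other components split into $y=(\delta\alpha_m,\delta b_0)$, which have kinetic terms, and
\begin{equation}
z=\pi\,dx^0+\beta_m\,dx^m,\qquad \pi=\delta a_0\in E_1,\quad \beta_m=\delta b_m\in E_0,
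\end{equation}
which do not. Omitting terms of the types $y\dot y$, $yy$ and $yz$, the quadratic Lagrangian is
\begin{equation}
\tfrac12|\dot y|^2+\langle\dot y,\Lambda z\rangle+\tfrac12\Gamma(z,\dot z)+\tfrac12Q(z),
\end{equation}
with $\Gamma$ antisymmetric. At large frequency the Schur complement of the $y$ block is $\pm i\omega\Gamma+\Sigma+O(1/\omega)$, where
\begin{equation}
\Sigma(z)=Q(z)-|\Lambda z|^2 .
\end{equation}

In the vacuum $\Sigma$ equals $\Sigma_0=M(\pi,\pi)-M(\beta_m,\beta_m)$, which is positive definite. On weak backgrounds $\Sigma$ remains positive, so the degree of $\det\mathcal P(\omega n)$ exceeds its vacuum value by $\mathrm{rank}\,\Gamma$. Since $\Gamma$ is linear in $v$, condition (i) forces $\Gamma=0$ on all backgrounds. Then for timelike $k$, with $\Sigma$ evaluated in the rest frame of $k$,
\begin{equation}
\Delta(k)\propto(k^2)^{3N_1+N_0+4}\det\Sigma .\label{Delta}
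\end{equation}

By (ii), $\Sigma$ is never degenerate, so it stays positive as the background is scaled up. In case (I), $\Sigma=\Sigma_0+\Sigma_2$ with $\Sigma_2$ quadratic in $v$. We therefore have the necessary conditions
\begin{equation}
\Gamma=0,\qquad \Sigma_2\ge0 .\label{nec}
\end{equation}

Below, $s,s'\in E$, $\pi,\pi'\in E_1$ and $\beta,\beta'\in E_0$ are arbitrary. The form $\Omega$ contributes to $\Sigma_2$ only if the background and $z$ together span four spacetime directions. This happens only in the last step on quartic terms.

\subsubsection{Cubic terms}
Write the background as $v_0=u$, $v_m=w_m$, and the perturbation as $\delta\hat v_0=\varphi$, $\delta\hat v_m=\chi_m$. With a suitable orientation, the quadratic terms with one time derivative are
\begin{equation}
C(u,\varphi,\dot\varphi)+C(\varphi,u,\dot\varphi)-C(u,\chi_m,\dot\chi_m)-C(\varphi,w_m,\dot\chi_m)+2\varepsilon_{lmn}\tilde C(w_l,\chi_m,\dot\chi_n).\label{one}
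\end{equation}
The condition $\Gamma=0$ says that (\ref{one}), restricted to $z$, is a total derivative. Explicitly,
\begin{align}
&C(s,\pi,\pi')+C(\pi,s,\pi')\ \text{is symmetric in}\ \pi,\pi',\qquad C(\pi,s,\beta)=0,\label{g1}\\
&C(s,\beta,\beta')=C(s,\beta',\beta),\qquad \tilde C(s,\beta,\beta')=-\tilde C(s,\beta',\beta).\label{g2}
\end{align}

Take $z=\beta\,dx^2$. The background $s\,dx^0$ gives $Q$ the quadratic part $-2B(s^2,\beta^2)$, and $s\,dx^1$ gives it $+2B(s^2,\beta^2)$. By (\ref{nec}) these vanish, and $\Lambda z=0$ on both backgrounds. Reading $\Lambda z$ from (\ref{one}) and using (\ref{g2}), we find for all $r\in\hat E$
\begin{equation}
B(\,\cdot\,,\beta^2)=0,\qquad C(s,\beta,r)=C(s,r,\beta),\qquad \tilde C(s,\beta,r)=-\tilde C(s,r,\beta).\label{g3}
\end{equation}

So $\tilde C$ is completely antisymmetric on triples containing an element of $E_0$, and those terms are total derivatives.

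By (\ref{g1}) and (\ref{g3}), $C(\pi,\cdot,\cdot)$ vanishes if another argument lies in $E_0$. Putting $s=\beta$ in (\ref{g1}) and using (\ref{g3}) again shows that $C(\beta,\cdot,\cdot)$ is symmetric. It also vanishes on the photon. After an integration by parts, all terms of $C$ containing $b$ thus take the form $\langle\nabla\!\cdot\!b,D(X)\rangle$, with $D$ linear.

On $E_1$, (\ref{g1}) says that the part of $C$ symmetric in its first two arguments is a completely symmetric form $S$. The antisymmetric part, together with the photon term, defines an antisymmetric map $c:E_1\times E_1\to\hat E_1$. Hence the $C$ terms are
\begin{equation}
-\tfrac12\langle(d\alpha)^{\mu\nu},c(a_\mu,a_\nu)\rangle+S(a^\mu,a^\nu,\nabla_\mu a_\nu)+\langle\nabla\!\cdot\!b,D(X)\rangle .
\end{equation}

Using $c(\pi,\pi)=0$ and $B(\cdot,\beta^2)=0$, three further choices give
\begin{equation}
\begin{array}{lll}
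v=\beta\,dx^1,&z=\beta\,dx^1:&\quad\Sigma_2=-4|D(\beta^2)|^2,\\[2pt]
v=\pi\,dx^0,&z=\pi\,dx^0:&\quad\Sigma_2=6B(\pi^2,\pi^2)-4|D(\pi^2)|^2,\\[2pt]
v=\pi\,dx^1,&z=\pi\,dx^0:&\quad\Sigma_2=-2B(\pi^2,\pi^2)-|S(\pi,\pi,\cdot)|^2 .
\end{array}
\end{equation}
All three are non-negative only if $S=0$, $B(\pi^2,\pi^2)=0$ and $D(\pi^2)=D(\beta^2)=0$. Therefore $D(X)=\lambda(a^\mu,b_\mu)$ for a bilinear map $\lambda:E_1\times E_0\to E_0$.

\subsubsection{Quartic terms}
Define the field strengths
\begin{equation}
G_{\mu\nu}=\nabla_\mu\alpha_\nu-\nabla_\nu\alpha_\mu+c(a_\mu,a_\nu),\qquad \Phi=\nabla\!\cdot\!b+\lambda(a^\mu,b_\mu),\label{GPhi}
\end{equation}
and absorb the $c$ and $\lambda$ terms into $-\frac14|G|^2+\frac12|\Phi|^2$. This replaces $B$ by a form $B'$ that still obeys $B'(\cdot,\beta^2)=0$ and $B'(\pi^2,\pi^2)=0$. Polarizing the second identity gives, for $s\in E_1$,
\begin{equation}
B'(s^2,\pi^2)=-2B'(s\odot\pi,s\odot\pi).\label{pol}
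\end{equation}

The quantities $G_{0m}$ and $\Phi$ each equal $\dot y$ plus a term affine in $z$, and $G_{mn}$ does not contain $z$. The two squares therefore contribute equally to $Q$ and $|\Lambda z|^2$, and drop out of $\Sigma$. The remaining $\tilde C$ term does not contain $z$. Apart from $\Omega$ we are left with
\begin{equation}
\Sigma_2=2B'(X,\pi^2)+B'(X_1,X_1),\qquad X_1=2(u\odot\pi-w_m\odot\beta_m).\label{S2}
\end{equation}

For $v=s\,dx^1$ and $z=\pi\,dx^0$ this is $-2B'(s^2,\pi^2)$. It is affine in the $E_0$ component of $s$ and non-negative, so it is independent of that component. Thus $B'$ does not pair $E_1\odot E_1$ with $E_1\odot E_0$.

Next take $v=s\,(\cosh\theta\,dx^0+\sinh\theta\,dx^1)$ with $s\in E_1$. By (\ref{pol}) and (\ref{S2}),
\begin{equation}
\Sigma=\Sigma_0+4\sinh^2\!\theta\;B'(s\odot r,s\odot r),\qquad r=\pi+\beta_1 .
\end{equation}
Let $\nu_j$ be the eigenvalues of the form $r\mapsto B'(s\odot r,s\odot r)$ relative to $\Sigma_0$. In the rest frame of the background, $k=(\omega,\vec k)$ and $\sinh^2\theta=\vec k^2/(\omega^2-\vec k^2)$. By (\ref{Delta}), the polynomial $\Delta$ contains the factors
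\begin{equation}
\omega^2-(1-4\nu_j)\,\vec k^2 .
\end{equation}
Condition (ii) requires $0\le1-4\nu_j\le1$. Since $\nu_j$ scales as the square of $s$, every $\nu_j$ is zero. This is the mechanism by which the Skyrme model loses hyperbolicity \cite{CB}.

By (\ref{pol}), $B'$ now vanishes on $E_1\odot E_1$. We also have $B'(s\odot\beta,s\odot\beta)=0$ for $s\in E_1$. For $s,s'\in E_1$, the choice $v=s\,dx^1+s'dx^2$, $z=\beta\,dx^1\pm\beta'dx^2$ then gives $\Sigma_2=\pm8B'(s\odot\beta,s'\odot\beta')$. Hence $B'=0$.

Only $\Omega$ remains. Let the background have components $s,s'$ along two coordinate directions, and let $z$ lie along the other two. Then $\Sigma_2$ is a multiple of $\Omega(s,s',\pi,\beta)$ or of $\Omega(s,s',\beta,\beta')$. Both are odd in $s$ and must vanish, so $\Omega$ involves $a$ alone.

\subsubsection{Curvature terms}
On backgrounds (II), $\Gamma=\Lambda=0$ and
\begin{equation}
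\Sigma=\Sigma_0+R^{\mu\nu}\left[\xi(z_\mu,z_\nu)+g_{\mu\nu}\zeta(z^\rho,z_\rho)\right].
\end{equation}
The Ricci tensor at a point is arbitrary, so positivity forces the bracket to vanish. For $z=\pi\,dx^0$ or $z=\beta\,dx^1$, its first term has rank at most one and its second has rank zero or four. Hence $\xi$ and $\zeta$ vanish on $E_1\times E_1$ and on $E_0\times E_0$. The choice $z=\pi\,dx^0+\beta\,dx^1$ then gives $\xi(\pi,\beta)=0$.

What survives is
\begin{align}
\mathcal L={}&\mathcal L_g-\tfrac14|G|^2+\tfrac12|\Phi|^2+\tfrac12M(v^\mu,v_\mu)+R\,\zeta(a^\mu,b_\mu)+\rho(v^\mu)\nabla_\mu R\nonumber\\
&+\varepsilon^{\mu\nu\rho\sigma}\left[\tilde C(a_\mu,a_\nu,\nabla_\rho\alpha_\sigma)+\Omega(a_\mu,a_\nu,a_\rho,a_\sigma)\right]+\mathcal L_\psi .\label{final}
\end{align}
Conversely, (\ref{final}) contains no $\dot z$, and its $\Omega$ term is linear in $a_0$. It therefore has $\Gamma=0$ and $\Sigma=\Sigma_0$ on all test backgrounds, so $\Delta$ is a power of $k^2$. We have proved the following.

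\medskip\noindent\textbf{Result 1.} \emph{Assume a regular vacuum, $T=0$ and no auxiliary vector. A Lagrangian of dimension at most four is consistent if and only if, up to total derivatives and the shift of $A$, it has the form (\ref{final}). The coefficients $c,\lambda,\tilde C,\Omega,\zeta,\rho$ and all Dirac couplings are unrestricted. In particular, $c$ need not obey the Jacobi identity.}

\subsection{Time Evolution}
Result 1 used only special backgrounds. We now show that (\ref{final}) is causal for arbitrary fields. Let $j^\nu$ denote the Dirac currents together with the given source $\rho\nabla^\nu R$. Besides the Dirac equation, the field equations are
\begin{align}
&\nabla_\mu G^{\mu\nu}=-J^\nu,\label{ea}\\
&\langle s,J^\nu\rangle=M(s,v^\nu)+R\zeta(s,b^\nu)+\langle\Phi,\lambda(s,b^\nu)\rangle-\langle G^{\nu\mu},c(s,a_\mu)\rangle+\langle s,\Theta^\nu+j^\nu\rangle,\label{J}\\
&\langle\beta,\nabla_\nu\Phi\rangle=M(\beta,v_\nu)+R\zeta(a_\nu,\beta)+\langle\Phi,\lambda(a_\nu,\beta)\rangle+\langle\beta,j_\nu\rangle,\label{eb}
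\end{align}
for $s\in\hat E_1$ and $\beta\in E_0$. Here $\Theta$ is dual to a constant linear combination of the three-forms $a\wedge d\alpha$ and $a\wedge a\wedge a$. For the photon this three-form is a combination of the forms $d(a\wedge a)$.

Take as unknowns $U=(\alpha,G,\Phi,\Pi,\psi)$, where $\Pi$ stands for $d\Phi$. Since $M$ is definite on $E_0$, equation (\ref{eb}) defines $b$ as a polynomial in $U$. Replacing $d\alpha$ by $\mathcal K=G-\frac12c(a\wedge a)$ makes $J$ a polynomial in $U$ as well. Write $\mathcal K_a$ for the $E_1$ component of $\mathcal K$.

Consider the constraint $\nabla\!\cdot\!J=0$. Because $G$ is antisymmetric and $\Theta$ is dual to an exterior product, the only derivatives in it are
\[
\nabla\!\cdot\!a,\quad \nabla\!\cdot\!b,\quad d\Phi,\quad d\alpha,\quad dG,\quad \nabla_\mu G^{\mu\nu},\quad \nabla\!\cdot\!j .
\]
All but the first are given as polynomials in $U$ by (\ref{GPhi}), its exterior derivative and the field equations. The coefficient of $\nabla\!\cdot\!a$ is the constant invertible form $M|_{E_1}$. The constraint therefore becomes $\nabla\!\cdot\!a=\sigma(x,U)$. For the photon we impose the Lorenz gauge and set the corresponding component of $\sigma$ to zero.

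In the same way, the divergence of (\ref{eb}) gives $\nabla\!\cdot\!\Pi=\sigma'(x,U)$. We obtain the Dirac equation together with
\begin{equation}
\begin{array}{ll}
d\alpha=\mathcal K,&\quad\nabla\!\cdot\!\alpha=\sigma,\\
dG=c(\mathcal K_a\wedge a),&\quad\nabla_\mu G^{\mu\nu}=-J^\nu,\\
d\Phi=\Pi,\qquad d\Pi=0,&\quad\nabla\!\cdot\!\Pi=\sigma'.
\end{array}\label{sys}
\end{equation}
Conversely, the definition of $\sigma'$ ensures that (\ref{sys}) implies the second relation in (\ref{GPhi}). So this system is equivalent to the field equations in Lorenz gauge.

With $\delta$ the codifferential, each form $U_i$ in (\ref{sys}) obeys $dU_i=\mathcal K_i(x,U)$ and $\delta U_i=\mathcal J_i(x,U)$. Hence
\begin{equation}
(d\delta+\delta d)U_i=d\mathcal J_i+\delta\mathcal K_i .\label{wave}
\end{equation}
Apply also the Dirac operator to the Dirac equation. The result is a semilinear system $\Box U=f(x,U,\nabla U)$. On a globally hyperbolic spacetime, smooth data for such a system determine a unique smooth solution near the Cauchy surface, and its value at a point depends only on the data in the causal past \cite{R}.

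It remains to recover (\ref{sys}) from (\ref{wave}). Let $\mathcal E$ collect the residuals of (\ref{sys}) and of the Dirac equation. Equation (\ref{wave}) gives
\begin{equation}
(d+\delta)\left[(dU_i-\mathcal K_i)+(\delta U_i-\mathcal J_i)\right]=-d\mathcal K_i-\delta\mathcal J_i .
\end{equation}
Each right-hand side is linear and homogeneous in $\mathcal E$:
\begin{itemize}
\item $d\mathcal K=dG-c(da\wedge a)$ and $d\Pi$ are combinations of residuals.
\item $d[c(\mathcal K_a\wedge a)]$ equals $c(\mathcal K_a\wedge\mathcal K_a)$ up to residuals. This vanishes because $c$ is antisymmetric and two-forms commute.
\item The massive components of $\nabla\!\cdot\!J$ are combinations of residuals by the definition of $\sigma$. So is the photon component, by the previous argument and charge conservation.
\end{itemize}
The Dirac residual is annihilated by the Dirac operator. Both $d+\delta$ and the Dirac operator square to wave operators, so $\mathcal E$ vanishes if it vanishes initially.

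To arrange this, prescribe $\alpha_m$, $G_{0m}$, $\Phi$, $b_0$ and $\psi$ on the Cauchy surface, with $0$ the normal direction. Choose $A_0$ freely. The tangential equations determine $G_{mn}$ and $\Pi_m$, and the tangential equations for $dG$ and $d\Pi$ then hold identically. In terms of these data, $J^0$ contains $a_0$ only through $M|_{E_1}$. The massive Gauss laws therefore determine $a_0$ uniquely, and (\ref{eb}) gives $\Pi_0$. The remaining equations fix the normal derivatives of $U$. Only the Gauss law of the photon restricts the data.

\medskip\noindent\textbf{Result 2.} \emph{On any oriented globally hyperbolic spacetime, smooth data $(\alpha_m,G_{0m},\Phi,b_0,\psi)$ of any amplitude that obey the electromagnetic Gauss law determine a local solution of (\ref{final}), unique up to gauge. Its domain of dependence is that of the metric, and torsion carries exactly $3N_1+N_0$ degrees of freedom.}

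\subsection{Spin-2 Torsion}
Regularity excludes the ghost-free spin-2 Lagrangians, whose propagators grow with frequency. We now drop it and restore $T$, with arbitrary couplings of dimension at most four. We assume only that the flat spin-2 sector contains a massive particle, and no ghost, tachyon or massless pole.

We use the eikonal method of \cite{CEMZ}, which was applied to general spin-2 vertices in \cite{BHJR}. The requirement is that no polarization should leave a weak gravitational shock wave ahead of the null geodesics. The shift is read from the first-order change of the action, evaluated between two free modes.

\subsubsection{Reduction of the Lagrangian}
The symmetric square of $(\frac32,\frac12)$ is $(3,1)\oplus(1,1)\oplus(2,0)\oplus(0,0)$. Together with the Hermitian invariant found earlier, this gives five real kinetic terms for $T$, one complex mass and one complex coupling to the Weyl tensor.

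Let $*$ be the dual on the last two indices. Put $\mathcal S_{\mu\nu}=\nabla^\rho T_{(\mu\nu)\rho}$, and let $\tilde{\mathcal S}$ be the same expression for $*T$. Three kinetic terms are $\mathcal S^2$, $\mathcal S\cdot\tilde{\mathcal S}$ and $\tilde{\mathcal S}^2$. The other two are quadratic in $\nabla^\rho T_{\rho\mu\nu}$. That divergence vanishes on spin-2 modes, as do $v$ and $A$, so terms built from them do not affect the first-order vertex. Ricci couplings vanish in a vacuum wave.

At rest, the spin-2 components are the symmetric traceless parts of $T_{mn0}$ and $(*T)_{mn0}$. On this pair the mass term $\frac12T\cdot(\mu+\mu'*)T$ is a traceless $2\times2$ form. Two healthy massive modes would require it to be definite, so the kinetic form has rank one. A rotation of $T$ into $*T$ reduces the kinetic term to $\frac12\varkappa\mathcal S^2$, and the existence of the pole requires $\mu\neq0$.

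Write this term as $h\cdot\mathcal S-h^2/2\varkappa$, with $h_{\mu\nu}$ symmetric and traceless, and eliminate $T$. Then $T$ is proportional to $(\mu-\mu'*)$ applied to the traceless part of $\mathcal F_{\mu\nu\rho}=\nabla_\nu h_{\mu\rho}-\nabla_\rho h_{\mu\nu}$. Up to normalization the Lagrangian becomes
\begin{equation}
\tfrac14\mathcal F\cdot\mathcal F+\tfrac14\tau\,\mathcal F\cdot*\mathcal F-\tfrac12m^2h_{\mu\nu}h^{\mu\nu}+(\text{Weyl coupling of }T),\label{Lh}
\end{equation}
with $\tau$ real. We have dropped a term quadratic in $\nabla^\mu h_{\mu\nu}$, which vanishes on the modes. That torsion gives a spin-2 field with non-standard Weyl couplings was noticed in \cite{NRR}. The question is whether they can be cancelled.

\subsubsection{The time shift}
Take $g_{\mu\nu}=\eta_{\mu\nu}+H\ell_\mu\ell_\nu$, with $\ell$ constant and null and $H\propto\delta(\ell\cdot x)\,\mathrm{Re}\,e^{iq_\perp\cdot x}$. Here $q_\perp$ is complex, transverse and null, so the metric is Ricci-flat. By linearity it suffices to consider $H=e^{iq\cdot x}$, with $q^2=q\cdot\ell=0$. An incoming momentum $p$ becomes $p+q$, and the mass shell requires $q\cdot p=0$.

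Define
\begin{equation}
P=\ell\cdot p,\qquad \mathcal N^a{}_b=(q^a\ell_b-\ell^aq_b)/P,\qquad \mathcal N^2=0,\qquad *\mathcal N=\pm i\mathcal N .
\end{equation}
The null rotation $1+\mathcal N$ fixes $\ell$ and maps $p$ to $p+q$. In the light-front basis the two modes are therefore $e\otimes e\,e^{ip\cdot x}$ and $\epsilon\otimes\epsilon\,e^{-i(p+q)\cdot x}$, where $\epsilon=(1+\mathcal N)e'$. The vectors $e,e'$ are null and orthogonal to $p$, and such products span all polarizations. Put
\begin{equation}
I_0=e\cdot e',\qquad I_1=e\cdot\mathcal Ne'=\left[(q\cdot e)(\ell\cdot e')-(\ell\cdot e)(q\cdot e')\right]/P,\qquad e\cdot\epsilon=I_0+I_1 .
\end{equation}

Regard $h$ as a vector-valued one-form $h^a$. The free modes solve its unconstrained Proca equation, so the tetrad dependence of the algebraic conditions on $h$ does not contribute. The spin connection is $-\frac i2PH\mathcal N^a{}_b\,\ell_\mu$, and the curvature is $\frac12P^2H\mathcal N^{ab}\mathcal N_{\mu\nu}$. The first and third terms of (\ref{Lh}) vary by
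\begin{equation}
-\tfrac12H\left[(\ell\cdot\mathcal F^a)\cdot(\ell\cdot\mathcal F_a)-m^2(\ell\cdot h^a)(\ell\cdot h_a)\right]-\tfrac i2PH\,\mathcal N^a{}_b\,(\ell\cdot\mathcal F_a)\cdot h^b .\label{var}
\end{equation}

On the two modes $\ell\cdot\mathcal F^a$ equals $ie^a\chi$ and $-i\epsilon^a\chi'$, where $\chi=Pe-(\ell\cdot e)p$ and $\chi'=(1+\mathcal N)[Pe'-(\ell\cdot e')p]$. These obey
\begin{equation}
\chi\cdot\chi'=P^2I_0+m^2(\ell\cdot e)(\ell\cdot e'),\qquad \chi\cdot\epsilon+\chi'\cdot e=P(2I_0+I_1).
\end{equation}
The cross terms of (\ref{var}) are thus
\begin{equation}
-HP^2I_0(I_0+I_1)+\tfrac12HP^2I_1(2I_0+I_1)=-HP^2(I_0^2-\tfrac12I_1^2).
\end{equation}

After an integration by parts, the $\tau$ term couples $hh$ to the dual curvature and gives $\pm\frac i2\tau HP^2I_1^2$. In the Weyl coupling, each $T$ is contracted with one factor $\mathcal N$, on which $*$ acts as a number. Since $p\cdot\mathcal Ne=-q\cdot e$, the full vertex is
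\begin{equation}
-HP^2\left[I_0^2-\tfrac12(1\pm i\tau)I_1^2+\kappa\,(I_0+I_1)(q\cdot e)(q\cdot e')\right],\label{vertex}
\end{equation}
where the complex constant $\kappa$ is proportional to the Weyl coupling.

The term $I_0^2$ is the identity matrix and gives the geodesic shift, as for a scalar. In the light-front basis the bracket does not depend on $p$, and a term of degree $j$ in $q$ changes helicity by $j$ units. The conjugate exponential in $H$ changes it by $-j$. Terms of different degree therefore cannot cancel.

If $\kappa\ne0$, the cubic term $\kappa I_1(q\cdot e)(q\cdot e')$ is non-zero for generic $e,e'$. If $\kappa=0$, the quadratic term is non-zero, because $\tau$ is real. The shift relative to the geodesics is thus a non-zero Hermitian matrix with vanishing diagonal, and it has eigenvalues of both signs. Mixing with other particles cannot remove this, since the matrix is then a diagonal block of a larger Hermitian one.

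\medskip\noindent\textbf{Result 3.} \emph{Let a Lagrangian of dimension at most four have a massive spin-2 torsion particle, with no ghost, tachyon or massless pole in that sector. Whatever its couplings, there is a prescribed vacuum shock wave in which, at first order in the amplitude, some polarization is advanced relative to the light cone.}

\section*{EFFECTS}
For torsion $N=2$ and $\Omega=0$. Up to total derivatives, the forms $C,\tilde C,B,\xi,\zeta$ in (\ref{gen}) contain $9+3+6+3+3=24$ couplings. Result 1 leaves three families, each with arbitrary Dirac couplings and source $\rho$.
\begin{itemize}
\item \emph{Two spin-1 particles.} Six couplings survive. A multiple of $V\wedge W$ may be added to each of $F$, $dV$ and $dW$ inside the kinetic term. One may also add the generalized Chern-Simons terms $V\wedge W\wedge F$, $V\wedge W\wedge dV$ and $V\wedge W\wedge dW$, familiar from anomalous gauge models \cite{ABDK}.
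\item \emph{One spin-1 and one spin-0 particle.} Two couplings survive, in $\frac12(\nabla\!\cdot\!b+\lambda\,a\cdot b)^2+\zeta R\,a\cdot b$.
\item \emph{Two spin-0 particles.} None survives.
\end{itemize}

For completely antisymmetric torsion, $N=1$, none survives either. The spin-1 case contains the Lagrangian of \cite{F}, but also admits the parity-violating spinor couplings that were set to zero there. The spin-0 case is a second solution, absent from \cite{F} but familiar in Poincar\'e gauge theory \cite{YN}.

With $\rho=0$ and no kinetic mixing, (\ref{final}) has no bosonic term linear in torsion, so it passes the continuity test of \cite{FM}. Continuity, constraint counting and causality together therefore imply neither complete antisymmetry nor parity invariance.

The classification also yields positivity of energy for the full nonlinear bosonic theory. Set $\zeta=\rho=0$ and use the three-form $*b$ as the variable. Then $G$, $*\Phi$, the mixed mass term and the $\tilde C$ and $\Omega$ terms are independent of the metric. The stress tensor is a sum of standard $p$-form tensors, so it obeys the dominant energy condition, with
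\begin{equation}
\mathcal T_{00}=\tfrac12\left(|G_{0m}|^2+\tfrac12|G_{mn}|^2+|\Phi|^2\right)+\tfrac12\sum_{\mu=0}^3\left[M(a_\mu,a_\mu)-M(b_\mu,b_\mu)\right]\ge0 .
\end{equation}
This tensor contains no derivative of $U$, and (\ref{sys}) contains only first derivatives of the metric. Adding Einstein's equations in harmonic coordinates therefore leaves the characteristics of the bosonic system on the light cone.

\section*{CONCLUSION}
For a regular vacuum with dynamical torsion vectors and $T=0$, consistency is equivalent to the form (\ref{final}), and that form has a causal nonlinear Cauchy problem. The tensor part has no kinetic term in such a vacuum. Its spin-2 modes, which evade regularity, fail the time-advance test for every coupling.

The bound on the dimension is a hypothesis, and the existence result is local in time. We have not classified auxiliary vectors, interactions linear in an auxiliary $T$, or spin-1 and spin-0 modes with unbounded propagators. Nor have we treated mixing with a dynamical metric in higher-derivative gravity. A Lagrangian excluded here may still be useful as an effective theory for small amplitudes and low energies.

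\end{document}
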